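# The sharp subgeometric rate of convergence in Wasserstein distance under drift and contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durmus, Fort and Moulines proved subgeometric convergence in Wasserstein distance under a concave drift condition and a locally contracting coupling. For stretched-exponential rates, their bound loses a constant factor in the exponent compared with the total variation rate $1/r(n)$. Under the same hypotheses we prove the rate $1/r(n-c\log r(n))$ for every $c$ above an explicit threshold $c_*$, and we give a matching lower bound for every $c<c_*$. In particular, these hypotheses guarantee the total variation rate if and only if $\log r(n)=O(\sqrt n)$.

## 1. Setting and previous results

Let $(E,d)$ be a complete separable metric space with $d\le1$, and let $W_d$ be the associated Wasserstein distance. Let $P$ be a Markov kernel on $E$. Let $Q$ be a coupling kernel for $P$, meaning that $Q((x,y),\cdot)$ has marginals $P(x,\cdot)$ and $P(y,\cdot)$.

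Let $\mathbb F$ be the class of concave increasing functions $\phi:\mathbb R_+\to\mathbb R_+$ that are $C^1$ on $[1,\infty)$ and satisfy $\phi(v)\to\infty$ and $\phi'(v)\to0$ as $v\to\infty$. For a measurable $V:E\to[1,\infty)$, put $U(x,y)=V(x)+V(y)$.

The hypotheses of Durmus, Fort and Moulines [5] involve a Borel set $\Delta\subset E^2$, an integer $\ell\ge1$, constants $\epsilon\in(0,1)$ and $b,K>0$, and a function $\phi\in\mathbb F$:

- **(H1)** $Qd\le d$ on $E^2$, and $Q^\ell d\le(1-\epsilon)d$ on $\Delta$.
- **(H2)** $QU\le U-\phi(U)+b\mathbf 1_\Delta$ on $E^2$, and $U\le K$ on $\Delta$.

Under (H1) and (H2), $P$ has a unique invariant probability $\pi$ [5, Corollary 2]. We write
$$W_n(x)=W_d(P^n(x,\cdot),\pi),\qquad \rho=1-\epsilon,\qquad \lambda=-\log\rho,$$
$$H(v)=\int_1^v\frac{du}{\phi(u)},\qquad R=H^{-1},\qquad r=R'=\phi\circ R,\qquad L=\log r.$$

The benchmark is due to Douc, Fort, Moulines and Soulier [4, Proposition 2.5]. For irreducible aperiodic chains with drift function $\phi$ and small level sets, the total variation distance to $\pi$ is $o(1/r(n))$.

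Without irreducibility, Butkovsky [2, Theorem 2.1] extended the weak Harris theorem of [7]. For $\ell=1$ and every $\delta\in(0,1)$, he obtained $W_n(x)=O(r(c_\delta n)^{-\delta})$ for some $c_\delta>0$. The main theorem of [5], Theorem 3 there, gives under (H1) and (H2)
$$W_n(x)\le \frac{CV(x)}{R(n/2)}+\frac C{r(n/2)}+\frac C{R\big(\lambda n/(2\log R(n)+2\lambda)\big)},\qquad W_n(x)\le\frac{C_\delta V(x)}{\phi(R(n)^\delta)}. \tag{1}$$
These bounds have order $1/r(n)$ for logarithmic and polynomial rates. For stretched-exponential rates they give only $r(n)^{-\delta}$ for every $\delta<1$.

The later general results in [9, Theorem 4.5.2] and [3] have the same form as Butkovsky's. The subgeometric upper bounds of [11] assume irreducibility. Those of [10] require a different, "contractive drift" hypothesis. To my knowledge, (1) is the best previous result under (H1) and (H2).

## 2. New results

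Let $(Z_n)$ be the chain on $E^2$ with kernel $Q$. Set
$$T_0=\inf\{n\ge0:Z_n\in\Delta\},\qquad T_{m+1}=\inf\{n\ge T_m+\ell:Z_n\in\Delta\}.$$
Let $\mu$ and $A\ge0$ be any constants such that
$$\mathbb E_zT_m\le\mu m+A\qquad(z\in\Delta,\ m\ge1). \tag{2}$$
This is not an additional hypothesis. By Lemma 8, (H2) implies (2) with $\mu=\ell b/\phi(2)$ and $A=K/\phi(2)$. One may also take $\mu=\sup_{z\in\Delta}\mathbb E_zT_1$ and $A=0$. Necessarily $\mu\ge\ell$.

We call $(\phi,\ell,\epsilon,b,K,\mu,A)$ the *data*, and define
$$c_*=\frac\mu\lambda-\frac12,\qquad t_n(c)=n-cL(n).$$

**Theorem 1 (upper bound).** Assume (H1) and (H2).

(a) For every $c>c_*$ there are $C$ and $n_0$, depending only on $c$ and the data, such that
$$W_n(x)\le\frac{V(x)}{R(t_n(c))}+\frac C{r(t_n(c))}\qquad(x\in E,\ n\ge n_0).$$

(b) If $L(n)=O(\sqrt n)$, then $W_n(x)\le C\big(V(x)/R(n)+1/r(n)\big)$ for all $x$ and $n$.

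(c) If $L(n)=o(\sqrt n)$, then $r(n)W_n(x)\to0$ for every $x$.

**Theorem 2 (lower bound).** Let $\phi\in\mathbb F$, $\ell\ge1$, $\epsilon\in(0,1)$ and $\mu>\ell$ be arbitrary. There are $b,K,A$ such that the following holds among chains satisfying (H1), (H2) and (2) with these data.

(a) For every $c<c_*$ there is $\delta>0$ such that, for every large $n$, some chain has a point $x$ with $V(x)=1$ and
$$W_n(x)\ge\frac{\delta}{r(t_n(c))}.$$

(b) If $L(n)$ is not $o(\sqrt n)$, there are a single chain and a point $x$ such that
$$\limsup_{n\to\infty}\ r(t_n(c))\,W_n(x)>0\qquad\text{for every }c<c_*.$$
If $L(n)$ is not $O(\sqrt n)$, this upper limit is $+\infty$. Part (b) also holds for $\mu=\ell$.

Choosing $\epsilon$ so that $c_*>0$, and taking $c=0$, gives a complete characterisation.

**Corollary 3.** Fix $\phi\in\mathbb F$. The estimate $W_n(x)=O(1/r(n))$ holds for all chains satisfying (H1) and (H2) with this $\phi$, and all $x$, if and only if $\log r(n)=O(\sqrt n)$. The same equivalence holds with $o$ in place of $O$ on both sides.

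**Stretched-exponential rates.** Suppose $\phi(v)=v/(1+\log v)^\kappa$ for large $v$, with $\kappa>0$. Put $\alpha=1/(1+\kappa)$ and $\theta=(1+\kappa)^\alpha$. Then
$$r(t)\asymp t^{\alpha-1}e^{\theta t^\alpha},\qquad L'(t)\sim\alpha\theta t^{\alpha-1},\qquad L(t_n(c))=L(n)-(c\alpha\theta^2+o(1))n^{2\alpha-1}.$$
The rate in [5] is $\exp(-\delta\theta n^\alpha)$ for every $\delta<1$. Theorems 1 and 2 give the following.

| Range | New bound on $W_n(x)$ | Optimality |
|---|---|---|
| $\kappa>1$ | $o(n^{1-\alpha}e^{-\theta n^\alpha})$ | $n^{1-\alpha}e^{-\theta n^\alpha}$ is the worst-case order at time $n$ |
| $\kappa=1$ | $O(\sqrt n\,e^{-\sqrt{2n}})$ | $O$ cannot be replaced by $o$ |
| $\kappa<1$ | $\exp\big(-\theta n^\alpha+(c_*\alpha\theta^2+o(1))n^{2\alpha-1}\big)$ | attained by one chain along a subsequence |

The term $\mu/\lambda$ in $c_*$ is a delay. About $L(n)/\lambda$ visits to $\Delta$ are needed to reduce the distance to $1/r(n)$. Until then, (H1) permits a rare jump that undoes the contraction.

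The term $-1/2$ comes from discrete time. Define
$$v_0=1,\qquad v_{n+1}-\phi(v_{n+1})=v_n,\qquad s_n=\phi(v_n). \tag{3}$$
Lemma 6 shows that $s_n=r\big(n+(\tfrac12+o(1))L(n)\big)$. If the distance never increases along the coupling, the delay disappears.

**Theorem 4.** Assume (H1), (H2), and $d(Z_1)\le d(z)$ $\mathbb P_z$-almost surely for every $z$. Then, for every $\phi\in\mathbb F$,
$$W_n(x)\le C\Big(\frac{V(x)}{v_n}+\frac1{s_n}\Big)\qquad\text{and}\qquad s_nW_n(x)\to0,$$
where $C$ depends only on the data.

The extra assumption holds for the discrete metric and for the synchronous coupling of the autoregressive model in [5]. The order $1/s_n$ is optimal by Lemma 12. For $\kappa<1$ it is of smaller order than even the benchmark $1/r(n)$.

Finally, [5, Theorem 4] derives (H2) from a one-variable drift condition at the cost of multiplying $\phi$ by a constant less than one. That loss can also be removed.

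**Proposition 5.** Suppose $V:E\to[0,\infty)$ satisfies $PV\le V-\phi(V)+b_0$, with $\phi\in\mathbb F$ and $b_0\ge0$. Let $u_0>0$ satisfy $\phi(u_0)>2b_0$. For all large $\Lambda$, the function $1+\Lambda V$ satisfies (H2) with the same $\phi$ and with $\Delta=\{V(x)+V(y)\le u_0\}$.

Taking for $Q$ a measurable optimal coupling [12, Corollary 5.22], Theorem 1 therefore also applies under the hypotheses of [2, Theorem 2.1].

I make no claim about the boundary value $c=c_*$ when $L(n)$ is not $O(\sqrt n)$.

**Sources of ideas.** The supermartingale inequality (9) below is from [5], following [8]. Lemma 8 is a discrete version of the concave transformation in [4]. The threshold $e^{-\sqrt n}$ is familiar from the theory of sampling at heavy-tailed times [1, 6]. The main new steps are Proposition 9 and the construction in Section 6.

## 3. The rate functions

Since $\phi$ is concave and nonnegative, it is subadditive, and $\phi'(v)\le\phi(v)/v$. The ratio $\phi(v)/v$ decreases to $0$. Hence $R$ is convex and $r/R$ decreases to $0$.

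The function $L$ increases to infinity, and $L'=\phi'\circ R$ decreases to $0$. Consequently
$$L(n)=o(n),\qquad L\big(n+O(L(n))\big)\sim L(n). \tag{4}$$
For large $t$,
$$L'(t)\le\frac{r(t)}{R(t)}\le\frac{\log R(t)}t\le\frac{L(t)+\log(1+t)}t. \tag{5}$$
The middle inequality holds because $\log R$ is concave and vanishes at $0$. The last follows from $R(t)\le1+tr(t)$.

For each fixed real $c$, (4) and (5) give
$$\Gamma_n(c):=L(n)\frac{r(t_n(c))}{R(t_n(c))}\le(1+o(1))\frac{L(n)\,(L(n)+\log n)}n. \tag{6}$$

We also have
$$2\phi(v)-\phi(2v)\to\infty. \tag{7}$$
Indeed, concavity gives $2\phi(v)-\phi(2v)\ge\phi(v)-v\phi'(v)\ge\phi(u)-u\phi'(v)$ for every fixed $u$.

The function $f(v)=v-\phi(v)$ is convex on $[1,\infty)$, tends to infinity, and has $f(1)<1$. Its restriction to $\{f\ge1\}$ thus has an increasing concave inverse $g:[1,\infty)\to[1,\infty)$. The sequence in (3) is $v_n=g^n(1)$, where $g^n$ is the $n$-th iterate. Since $v_{n+1}-v_n=s_{n+1}$, we have $v_n\uparrow\infty$, $s_n\uparrow\infty$ and $n/v_n\to0$.

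**Lemma 6.**

(a) The ratios $v_{n+1}/v_n$ and $s_{n+1}/s_n$ are nonincreasing and tend to $1$. In particular, $v_{i+j}\le v_iv_j$.

(b) If $\gamma\in\mathbb R$ and the integers $k_n$ satisfy $k_n=n-(\gamma+o(1))L(n)$, then
$$\log s_{k_n}\sim L(n),\qquad H(v_{k_n})=n-\big(\gamma-\tfrac12+o(1)\big)L(n).$$

*Proof.* (a) We have $v_n/v_{n+1}=1-\phi(v_{n+1})/v_{n+1}$, which increases to $1$. The chord slopes
$$\sigma_n=\frac{\phi(v_{n+1})-\phi(v_n)}{v_{n+1}-v_n}=1-\frac{s_n}{s_{n+1}}$$
decrease to $0$.

(b) For $y\in[0,1]$, concavity gives
$$s_{n+1}(1-\sigma_ny)\le\phi(v_{n+1}-ys_{n+1})\le s_{n+1}(1-\sigma_{n+1}y).$$
Integrating the reciprocals yields
$$1+\frac{\sigma_{n+1}}2\le H(v_{n+1})-H(v_n)\le1+\frac{\sigma_n}{2(1-\sigma_n)}.$$
The sum $\sum_{i<n}-\log(1-\sigma_i)=\log(s_n/s_0)$ diverges and $\sigma_i\to0$, so $\sum_{i<n}\sigma_i\sim\log s_n$. Therefore
$$H(v_n)=n+\big(\tfrac12+o(1)\big)\log s_n.$$
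Since $\log s_n=L(H(v_n))$, we obtain
$$0\le\log s_n-L(n)\le L'(n)\,(H(v_n)-n)=o(\log s_n).$$
Thus $\log s_n\sim L(n)$. Apply these relations at $k_n$ and use (4). ∎

**Lemma 7.** For every $\eta>0$ there is an integer $t_0\ge0$ such that
$$v_{t+j}\le v_t+s_t(j+\eta v_j)\qquad\text{for all integers }t\ge t_0,\ j\ge0.$$

*Proof.* Choose $t_1$ with $s_{t_1}\ge2/\eta$. By Lemma 6(a), there is $i_0$ such that $s_{t_1+i}\le2s_i$ for $i>i_0$. For such $i$ and all $t\ge t_1$,
$$s_{t+i}/s_t\le s_{t_1+i}/s_{t_1}\le\eta s_i.$$
For each $i\le i_0$, we have $s_{t+i}/s_t\to1$ as $t\to\infty$. Hence, for all large $t$, the inequality $s_{t+i}\le s_t(1+\eta s_i)$ holds for every $i\ge1$. Sum over $1\le i\le j$. ∎

## 4. Return times

**Lemma 8.** Assume (H2) and put $B=v_\ell(K+\ell b)$. Then $\mathbb E_zv_{T_0}\le U(z)$ for every $z$, with the convention $v_\infty=\infty$. In particular, all $T_m$ are almost surely finite. For $z\in\Delta$,
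$$\mathbb E_zv_{T_m}\le B^m,\qquad \mathbb E_zT_m\le\frac{K+\ell bm}{\phi(2)}. \tag{8}$$

*Proof.* Outside $\Delta$ we have $1\le QU\le f(U)$, so $g(QU)\le U$. The iterates of $g$ are increasing and concave. Jensen's inequality therefore gives, outside $\Delta$,
$$Q\big(g^{n+1}(U)\big)\le g^{n+1}(QU)\le g^n(U).$$
Thus $g^{n\wedge T_0}(U(Z_{n\wedge T_0}))$ is a supermartingale. It dominates $v_{n\wedge T_0}$, which proves the first claim.

For $z\in\Delta$, submultiplicativity and the Markov property at time $\ell$ give $\mathbb E_zv_{T_1}\le v_\ell Q^\ell U(z)\le B$. The strong Markov property then gives $\mathbb E_zv_{T_m}\le B^m$.

Each interval $[T_i,T_{i+1})$ contains at most $\ell$ visits to $\Delta$. Summing (H2) up to time $T_m\wedge n$ and using $U\ge2$ gives
$$\phi(2)\,\mathbb E_z(T_m\wedge n)\le U(z)+b\ell m.$$
Let $n\to\infty$. ∎

Now assume (H1) as well, and put $D_n=d(Z_n)$. This is a bounded supermartingale for the natural filtration $(\mathcal F_n)$. Optional stopping and (H1) give
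$$\mathbb E[D_{T_{m+1}}\mid\mathcal F_{T_m}]\le\mathbb E[D_{T_m+\ell}\mid\mathcal F_{T_m}]\le\rho D_{T_m}.$$
Hence $\mathbb E_z[D_n;\,T_m\le n]\le\mathbb E_zD_{T_m}\le\rho^m$, and
$$Q^nd(z)\le\rho^m+\mathbb P_z(T_m>n). \tag{9}$$

In [5], the loss in the exponent comes from a moment bound on $T_m$ that grows exponentially in $m$. Subtracting slightly more than the mean of $T_m$ makes the growth linear.

**Proposition 9.** For every $\nu>\mu$ there is $C$, depending only on $\nu$ and the data, such that
$$Q^nd(z)\le C\rho^m+\frac{U(z)+Cm}{v_k}$$
for all $z$ and all integers $m,k\ge0$ and $n\ge k+\nu m$.

*Proof.* Choose positive integers $J$ and $a$ with $\mu J+A<a\le\nu J$. Choose $\eta>0$ with $\mu J+A+\eta B^J\le a$, and take $t_0$ from Lemma 7. By (2) and (8), for $z'\in\Delta$ and every integer $t\ge t_0$,
$$\mathbb E_{z'}v_{t+T_J}\le v_t+s_t(\mu J+A+\eta B^J)\le v_t+as_t\le v_{t+a}. \tag{10}$$

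Define a reflected walk by
$$S_0=T_0,\qquad S_j=\max(S_{j-1}-a,\ t_0)+T_{jJ}-T_{(j-1)J}.$$
By induction, $S_j\ge T_{jJ}-ja$. The strong Markov property and (10) give
$$\mathbb E[v_{S_j}\mid\mathcal F_{T_{(j-1)J}}]\le v_{\max(S_{j-1},\,t_0+a)}\le v_{S_{j-1}}+v_{t_0+a}.$$
With Lemma 8, this yields $\mathbb E_zv_{S_j}\le U(z)+jv_{t_0+a}$.

Take $j=\lfloor m/J\rfloor$. Then $ja\le\nu m$, so
$$\mathbb P_z(T_{jJ}>n)\le\mathbb P_z(S_j>k)\le\frac{U(z)+mv_{t_0+a}}{v_k}.$$
Apply (9) with $jJ$ in place of $m$, and use $\rho^{jJ}\le\rho^{m-J}$. ∎

## 5. Proofs of the upper bounds

We first record the standard bound $\pi(\phi\circ V)\le b$ (compare [2, Lemma 4.1]). On the diagonal, (H2) implies $P(2V)\le2V-\phi(V)+b$. Hence, for $y>0$,
$$\frac1n\sum_{i<n}P^i\big(\phi(V)\wedge y\big)\le b+\min(y,2V/n).$$
Integrate against $\pi$, let $n\to\infty$, and then let $y\to\infty$.

For $v\ge1$ we have $\phi(v)\min(1,V/v)\le\phi(V)$. The left side tends pointwise to $0$ as $v\to\infty$. By dominated convergence,
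$$\chi(v):=\int\min(1,V/v)\,d\pi\quad\text{satisfies}\quad\phi(v)\chi(v)\le b\quad\text{and}\quad\phi(v)\chi(v)\to0. \tag{11}$$

**Proof of Theorem 1.** (a) Choose $\nu>\mu$ and $\beta>1/\lambda$ with $\nu\beta-\frac12<c$. For large $n$, put
$$t=t_n(c),\qquad m=\lceil\beta L(n)\rceil,\qquad k=\lfloor n-\nu m\rfloor.$$
By Lemma 6(b), there is $\delta>0$ such that $H(v_k)\ge t+\delta L(n)$ for all large $n$. Since $R$ is convex,
$$v_k\ge R(t)+\delta L(n)\,r(t). \tag{12}$$

The measure $(\delta_x\otimes\pi)Q^n$ is a coupling of $P^n(x,\cdot)$ and $\pi$. Proposition 9, (12) and $Q^nd\le1$ therefore give
$$W_n(x)\le\frac{V(x)}{R(t)}+\chi(R(t))+\frac{Cm}{v_k}+C\rho^m. \tag{13}$$
The second term is at most $b/r(t)$ by (11). The third is $O(1/r(t))$ by (12). The fourth is $o(1/r(t))$, because $\lambda\beta>1$ and $L(t)\sim L(n)$. This proves (a).

(b) Fix $c>\max(c_*,0)$. Since $r/R=(\log R)'$ is nonincreasing,
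$$\frac{r(n)}{r(t)}\le\frac{R(n)}{R(t)}\le e^{c\Gamma_n(c)}. \tag{14}$$
By (6), $\Gamma_n(c)$ is bounded, so (a) gives the claim for $n\ge n_0$. For $n<n_0$, use $W_n\le1$ and enlarge $C$.

(c) Keep the same $c$. Now $\Gamma_n(c)\to0$ by (6). Multiply (13) by $r(t)$. The first term tends to zero because $r/R\to0$, and the second does so by (11). The third is $O(\Gamma_n(c))$ because $v_k\ge R(t)$. The fourth tends to zero as before. Conclude with (14). ∎

**Proof of Theorem 4.** Use Lemma 7 with $\eta=1$, together with (8) and $s_t/v_t\to0$. These give an integer $t_0$ such that
$$\mathbb E_z[v_{t+T_1}-v_t]\le\tfrac\epsilon2v_t\qquad(z\in\Delta,\ t\ge t_0).$$
Put $G_m=v_{t_0+T_m}$. Then $\mathbb E[G_{m+1}-G_m\mid\mathcal F_{T_m}]\le\frac\epsilon2G_m$. Since $(D_n)$ is now nonincreasing,
$$D_{T_{m+1}}G_{m+1}\le D_{T_{m+1}}G_m+D_{T_m}(G_{m+1}-G_m).$$
The conditional expectation of the right side is at most $(1-\epsilon/2)D_{T_m}G_m$. By Lemma 8, it follows that
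$$\mathbb E_z[D_{T_m}G_m]\le(1-\epsilon/2)^m\,v_{t_0}\,d(z)U(z).$$

Either $n<T_0$, or $T_m\le n<T_{m+1}$ for some $m$. Hence
$$v_nD_n\le d(z)v_{T_0}+\sum_{m\ge0}D_{T_m}G_{m+1}.$$
Taking expectations gives $Q^nd(z)\le Cd(z)U(z)/v_n$, where we may assume $C\ge1$. Integrating against $\delta_x\otimes\pi$ and using $Q^nd\le1$, we get
$$W_n(x)\le CV(x)/v_n+C\chi(v_n).$$
Both claims follow from (11) and $s_n/v_n\to0$. ∎

**Proof of Proposition 5.** For $\Lambda\ge1$, put $\psi_\Lambda(u)=\phi(u)-\phi(\Lambda u)/\Lambda$. By concavity, $\psi_\Lambda$ is nonnegative and is nondecreasing on $(0,\infty)$. Also $\psi_\Lambda(u_0)\to\phi(u_0)$ as $\Lambda\to\infty$. So $\psi_\Lambda(u_0)\ge2b_0+\phi(2)/\Lambda$ for large $\Lambda$.

Let $\widetilde U=2+\Lambda U$. Using subadditivity twice,
$$Q\widetilde U\le\widetilde U-\Lambda\phi(U)+2\Lambda b_0\le\widetilde U-\phi(\widetilde U)+\big[\phi(2)+2\Lambda b_0-\Lambda\psi_\Lambda(U)\big].$$
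The bracket is bounded above, and it is nonpositive when $U>u_0$. On $\Delta$ we have $\widetilde U\le2+\Lambda u_0$. ∎

## 6. Proofs of the lower bounds

Fix $\phi,\ell,\epsilon$ and $\mu\ge\ell$, and put $q=1/(\mu-\ell+1)\in(0,1]$. Choose $M\ge1$ with $qM\ge2+\phi(M)$, and put $b_0=M+\phi(1)$. By (7), we can choose $k_0$ such that
$$2v_{k_0}\ge M,\qquad 2\phi(v)-\phi(2v)\ge b_0\quad\text{for all }v\ge v_{k_0}. \tag{15}$$
The remaining data in Theorem 2 are
$$b=2b_0,\qquad K=M+1,\qquad A=2/q.$$
We also set $w=1/(2v_{k_0})$ and, for $j\ge1$,
$$h_j=\frac{\rho^j}{j+1},\qquad\bar p_j=\rho h_j-h_{j+1}=\frac{\rho^{j+1}}{(j+1)(j+2)}.$$
Note that $h_j\le\rho/2$ and $\sum_j\bar p_j\le1/2$.

### 6.1 A family of chains

Call a sequence $(p_j,N_j)_{j\ge1}$, with integers $N_j\ge1$, *admissible* if
$$0\le p_j\le\min(\bar p_j,\ w/v_{N_j}),\qquad\sum_jp_jN_j\le1. \tag{16}$$
Each admissible sequence defines a chain as follows.

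**States.** A state consists of a *position* and a *flag* in $\{0,1\}$. The positions are:

- a point $o=e_0$;
- the *tail* positions $e_1,e_2,\dots$;
- for each $j\ge1$, the positions $\langle j,0\rangle,\dots,\langle j,\ell-1\rangle$, which form *stage $j$*.

**Transitions.** At each step the new flag is an independent Bernoulli$(q)$ variable. The position moves by these rules:

- $o$ stays at $o$, and $e_k$ moves to $e_{k-1}$ for $k\ge1$.
- $\langle j,0\rangle$ stays where it is if the current flag is $0$.
- In all other cases, $\langle j,i\rangle$ advances. If $i<\ell-1$, it moves to $\langle j,i+1\rangle$. If $i=\ell-1$, the stage is completed: it *jumps* to $e_{N_j}$ with probability $p_j$, and otherwise moves to $\langle j+1,0\rangle$.

**Metric.** Let $h=0$ at $o$, $h=h_j$ on stage $j$, and $h=1$ on the tail. States with different flags are at distance $1$. Distinct states $x,y$ with the same flag are at distance $\min(1,h(x)+h(y))$.

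This is a metric on a countable set. It is complete, since a Cauchy sequence that is not eventually constant has an eventually constant flag and satisfies $h\to0$.

**Coupling.** The two coordinates receive the same new flag. Equal states move together. Otherwise the two positions move independently.

**Lyapunov function and coupling set.** Put $V=2v_{k+k_0}$ at position $e_k$ for $k\ge1$. Outside the tail, put $V=1$ if the flag is $1$ and $V=M$ if it is $0$. Let $\Delta$ be the set of pairs in which neither position is in the tail and at least one flag is $1$.

**Lemma 10.** Every such chain satisfies (H1), (H2) and (2) with the stated data.

*Proof of (H1).* When stage $j$ is completed, the expected new value of $h$ is at most $h_{j+1}+p_j\le\rho h_j$. It follows that $Ph\le h$ everywhere. From a state in stage $j$ with flag $1$, the stage is completed within $\ell$ steps. Thus $P^\ell h\le\rho h$ at every non-tail state with flag $1$.

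The diagonal is absorbing for $Q$, so consider $x\ne y$. After one step the flags agree. Hence, for $i\ge1$,
$$Q^id(x,y)\le\min\big(1,P^ih(x)+P^ih(y)\big)\le\min\big(1,h(x)+h(y)\big)\le d(x,y).$$
Now let $(x,y)\in\Delta$. If both flags are $1$, then $Q^\ell d(x,y)\le\rho(h(x)+h(y))=\rho\,d(x,y)$. If the flags differ, then $Q^\ell d(x,y)\le h(x)+h(y)\le\rho=\rho\,d(x,y)$.

*Proof of (H2).* By (16) and Lemma 6(a), $2p_jv_{N_j+k_0}\le1$. So outside the tail,
$$PV\le q+(1-q)M+1\le M-\phi(M).$$
At $e_k$ with $k\ge1$, writing $v=v_{k+k_0}$, we have $PV\le2v_{k+k_0-1}=2v-2\phi(v)$. With (15), these bounds give
$$PV-V+\phi(V)\le\begin{cases}b_0&\text{outside the tail, with flag }1,\\0&\text{outside the tail, with flag }0,\\-b_0&\text{in the tail.}\end{cases} \tag{17}$$
A pair outside $\Delta$ has a coordinate in the tail or has both flags $0$. Adding (17) for the two coordinates and using subadditivity of $\phi$ gives the drift inequality. Clearly $U\le M+1$ on $\Delta$.

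*Proof of (2).* Start from $z\in\Delta$. Each coordinate spends an expected total time at most $\sum_jp_jN_j\le1$ in the tail.

Call $n$ a *trial time* if $T_i+\ell\le n\le T_{i+1}$ for some $0\le i<m$. There are $T_m-(\ell-1)m$ trial times. The event that $n$ is a trial time belongs to $\mathcal F_{n-1}$, so it is independent of the common flag at time $n$.

A trial time with flag $1$ is either one of $T_1,\dots,T_m$ or a time at which some coordinate is in the tail. Hence
$$q\big(\mathbb E_zT_m-(\ell-1)m\big)\le m+2.$$
This is $\mathbb E_zT_m\le\mu m+2/q$. ∎

### 6.2 Tuning the chain to a time $n$

For large $n$, put
$$k_n=\lfloor n-\mu L(n)/\lambda\rfloor,\qquad\xi_n=w/s_{k_n}.$$
By Lemma 6(b), $\xi_n=e^{-(1+o(1))L(n)}$. Let $m_n$ be the largest integer $m\le L(n)/\lambda$ with $\bar p_m\ge\xi_n$. Since $\bar p_m=e^{-(\lambda+o(1))m}$, we have $m_n\sim L(n)/\lambda$. Let $I_n$ be the set of integers in $[m_n/2,m_n]$.

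We say that the sequence is *tuned to $n$* if
$$N_j=n-\lfloor\mu j-j^{2/3}\rfloor,\qquad p_j=w/v_{N_j}\qquad(j\in I_n).$$
For these indices, $k_n\le N_j\le n$, so $v_{N_j}\ge s_{k_n}$ and $p_j\le\xi_n\le\bar p_j$. Tuning therefore respects the first condition in (16). Its contribution to the second condition is
$$\sum_{j\in I_n}p_jN_j\le n^2\xi_n. \tag{18}$$

Let $x_0$ be the state with position $\langle1,0\rangle$ and flag $1$. Then $V(x_0)=1$.

**Lemma 11.** For every $c<c_*$ there is $\delta_c>0$ such that, for all large $n$, every admissible sequence tuned to $n$ gives
$$r(t_n(c))\,W_n(x_0)\ge\delta_c\,\Gamma_n(c).$$

*Proof.* The invariant law is carried by position $o$, which is at distance $1$ from the tail. So $W_n(x_0)$ is at least the probability of being in the tail at time $n$.

Let $\Sigma_j$ be the time at which stage $j$ is completed if no earlier jump occurs. It depends only on the flags, so it is independent of the jump decisions. We have $\Sigma_1=\ell$. The later increments are i.i.d., with mean $\ell+1/q-1=\mu$ and finite variance. By Chebyshev's inequality,
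$$\mathbb P\big(|\Sigma_j-\mu j|<j^{2/3}\big)\ge\tfrac12\qquad\text{for large }j.$$

For $j\in I_n$ and large $n$, this event implies $\Sigma_j\le n<\Sigma_j+N_j$. A jump at stage $j$ then puts the chain in the tail at time $n$. Such a jump has probability $p_j\prod_{i<j}(1-p_i)\ge p_j/2$, and jumps at different stages are mutually exclusive. Therefore
$$W_n(x_0)\ge\frac w4\sum_{j\in I_n}\frac1{v_{N_j}}.$$

Choose $\beta\in(1/(2\lambda),1/\lambda)$ and $\gamma$ with $c+\frac12<\gamma<\mu\beta$. For large $n$, every integer $j\in[\beta L(n),m_n]$ lies in $I_n$ and satisfies $N_j\le n-\gamma L(n)$. By Lemma 6(b), $v_{N_j}\le R(t_n(c))$ for all these $j$. Their number is asymptotic to $(1/\lambda-\beta)L(n)$, which proves the lemma. ∎

**Proof of Theorem 2(b).** Put
$$\Gamma_n^*=L(n)\frac{r(2n)}{R(2n)},\qquad\Theta=\limsup_{n\to\infty}\Gamma_n^*.$$
For each fixed $c$, we have $\Gamma_n(c)\ge\Gamma_n^*$ for large $n$, because $r/R$ is nonincreasing.

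For large $n$ and $t\in[2n,2n+2]$, concavity gives $L(t)\le3L(n)$. Then (5) gives $(L^2)'(t)\le6\Gamma_n^*$. Consequently
$$\limsup_{t\to\infty}L(t)^2/t\le6\Theta.$$
Thus $\Theta>0$ if $L(n)$ is not $o(\sqrt n)$, and $\Theta=\infty$ if $L(n)$ is not $O(\sqrt n)$.

Choose $n_i\to\infty$ with $\Gamma_{n_i}^*\to\Theta$. By (6), $\liminf_i L(n_i)/\sqrt{n_i}>0$, so $n_i^2\xi_{n_i}\to0$. After passing to a subsequence, the blocks $I_{n_i}$ are disjoint and $\sum_in_i^2\xi_{n_i}\le1$.

Tune the sequence to every $n_i$, and put $p_j=0$ and $N_j=1$ at all other indices. This sequence is admissible by (18). For every $c<c_*$, Lemma 11 gives
$$\limsup_{n\to\infty}r(t_n(c))\,W_n(x_0)\ge\delta_c\Theta.\qquad∎$$

### 6.3 A lower bound at every time

For part (a) we also use a classical renewal chain.

**Lemma 12.** Let $\mu>\ell$. For every large $n$ there is a finite chain with the discrete metric that satisfies (H1), (H2) and (2) with the stated data, and that has a point $x$ with $V(x)=1$ and $W_n(x)\ge w/(3s_n)$.

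*Proof.* Put $N=n+\lceil v_n/s_n\rceil$ and $p=w/v_N$. Then $Np\to0$ as $n\to\infty$.

The states are $e_0,\dots,e_N$. For $k\ge1$, the state $e_k$ moves to $e_{k-1}$. The state $e_0$ jumps to $e_N$ with probability $p$ and otherwise stays where it is. In the coupling, equal states move together and distinct states move independently. Put
$$V(e_0)=1,\qquad V(e_k)=2v_{k+k_0}\ \ (k\ge1),\qquad\Delta=\{(e_0,e_0)\}.$$

Condition (H1) holds because the diagonal is absorbing. As in (17), $PV-V+\phi(V)$ is at most $1+\phi(1)\le b_0$ at $e_0$ and at most $-b_0$ elsewhere. This gives (H2). Starting from $\Delta$, we have $\mathbb ET_1\le\ell+\ell pN\le\mu$ for large $n$, which gives (2).

The invariant law has $\pi(e_k)=p/(1+Np)$ for $1\le k\le N$. Starting from $e_0$, the chain cannot be in $\{e_1,\dots,e_{N-n}\}$ at time $n$. Hence
$$W_n(e_0)\ge\frac{(N-n)p}{1+Np}\ge\frac w{s_n}\cdot\frac{v_n}{v_N}\cdot\frac1{1+Np}.$$
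By Lemma 6(a),
$$\frac{v_N}{v_n}\le\Big(\frac{v_n}{v_{n-1}}\Big)^{N-n}=\Big(1-\frac{s_n}{v_n}\Big)^{-\lceil v_n/s_n\rceil}\longrightarrow e<3.\qquad∎$$

**Proof of Theorem 2(a).** Fix $c<c_*$, let $n$ be large, and write $t=t_n(c)$.

Suppose first that $\Gamma_n(c)\ge1$. Then (6) forces $L(n)\ge\sqrt n/2$, so $n^2\xi_n\le1$. By (18), the sequence tuned to $n$, with $p_j=0$ and $N_j=1$ outside $I_n$, is admissible. Lemma 11 gives $W_n(x_0)\ge\delta_c/r(t)$.

Suppose now that $\Gamma_n(c)<1$. Lemma 6(b) gives $H(v_n)\le t+(|c|+1)L(n)$. By concavity of $L$ and (5),
$$\log s_n=L(H(v_n))\le L(t)+(|c|+1)\Gamma_n(c)\le L(t)+|c|+1.$$
The chain of Lemma 12 then has $W_n(x)\ge we^{-|c|-1}/(3r(t))$.

In both cases the claim holds with $\delta=\min(\delta_c,\ we^{-|c|-1}/3)$. ∎

## References

1. S. Asmussen, C. Klüppelberg and K. Sigman. Sampling at subexponential times, with queueing applications. *Stochastic Process. Appl.* 79 (1999), 265–286.
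2. O. Butkovsky. Subgeometric rates of convergence of Markov processes in the Wasserstein metric. *Ann. Appl. Probab.* 24 (2014), 526–552.
3. O. Butkovsky, A. Kulik and M. Scheutzow. Generalized couplings and ergodic rates for SPDEs and other Markov models. arXiv:1806.00395.
4. R. Douc, G. Fort, É. Moulines and P. Soulier. Practical drift conditions for subgeometric rates of convergence. *Ann. Appl. Probab.* 14 (2004), 1353–1377.
5. A. Durmus, G. Fort and É. Moulines. Subgeometric rates of convergence in Wasserstein distance for Markov chains. *Ann. Inst. Henri Poincaré Probab. Stat.* 52 (2016), 1799–1822. arXiv:1402.4577.
6. S. Foss and D. Korshunov. Sampling at a random time with a heavy-tailed distribution. *Markov Process. Related Fields* 6 (2000).
7. M. Hairer, J. C. Mattingly and M. Scheutzow. Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. *Probab. Theory Related Fields* 149 (2011), 223–259.
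8. S. F. Jarner and R. L. Tweedie. Locally contracting iterated functions and stability of Markov chains. *J. Appl. Probab.* 38 (2001), 494–507.
9. A. Kulik. *Ergodic Behavior of Markov Processes.* De Gruyter, 2018.
10. Y. Qu, J. Blanchet and P. Glynn. Computable bounds on convergence of Markov chains in Wasserstein distance via contractive drift. arXiv:2308.10341.
11. N. Sandrić, A. Arapostathis and G. Pang. Subexponential upper and lower bounds in Wasserstein distance for Markov processes. arXiv:1907.05250.
12. C. Villani. *Optimal Transport: Old and New.* Springer, 2009.
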